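\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}

\begin{document}
\title{Ramanujan twists and unfaithful monodromy in Hecke's converse theorem}
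\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bettin et al.\ conjectured that a Dirichlet series comes from a modular
form of level $N$ once its twists by Ramanujan sums satisfy the expected
functional equations. We prove this for every level, weight and
character, provided that the $\Gamma_0(N)$-translates of the associated
Fourier series $f$ satisfy one common linear relation. In particular, it
suffices that $f$ or $|f|$ be invariant under a non-central normal
subgroup of some finite-index subgroup of $\SL_2(\Z)$. The conjecture
with no additional hypothesis is not settled here.
\end{abstract}
\maketitle

\section{Introduction}
Let $N,k\in\N$, and let $\xi$ be a Dirichlet character modulo $N$ with
$\xi(-1)=(-1)^k$. To a complex sequence $\{f_n\}_{n\ge1}$ of polynomial
growth we attach the function $f(z)=\sum_{n\ge1}f_ne(nz)$, where
$e(z)=e^{2\pi iz}$, and for each $q\in\N$ the series
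$$
\Lambda_f(s,c_q)=\Gamma_\C\bigl(s+\tfrac{k-1}2\bigr)
\sum_{n=1}^\infty\frac{f_nc_q(n)}{n^{s+\frac{k-1}2}},
\qquad
c_q(n)=\sum_{\substack{a\bmod q\\(a,q)=1}}e\Bigl(\frac{an}q\Bigr).
$$
Here $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. If $f$ is a cusp form in
$M_k(\Gamma_0(N),\xi)$ and $g(z)=(\sqrt Nz)^{-k}f(-1/(Nz))$, then for
$(q,N)=1$ these series are entire and
\begin{equation}\label{eq:fe}
\Lambda_f(s,c_q)=i^k\xi(q)(Nq^2)^{\frac12-s}\Lambda_g(1-s,c_q).
\end{equation}

Hecke \cite{Hecke} recovered modularity from the case $q=1$ when $N\le4$.
At higher levels one functional equation is too little, and Weil
\cite{Weil} supplemented it with those of the twists by primitive
characters. Bettin, Bober, Booker, Conrey, Lee, Molteni, Oliver, Platt
and Steiner proposed that the equations \eqref{eq:fe}, which are a linear
substitute for an Euler product, should do instead.

\begin{conjecture}[{\cite[Conjecture~1.1]{BBB}}]\label{conj}
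Let $\{f_n\}$ and $\{g_n\}$ have polynomial growth. If, whenever
$(q,N)=1$, both $\Lambda_f(s,c_q)$ and $\Lambda_g(s,c_q)$ extend to entire
functions of finite order and \eqref{eq:fe} holds, then
$f\in M_k(\Gamma_0(N),\xi)$.
\end{conjecture}

They proved this for $N\le9$ and $N=11,15,17,23$, and also when the
character twists modulo one suitable prime are available. Their other
three results \cite[Theorems~2.2--2.4]{BBB} give the conjecture under any
one of the following assumptions:
\begin{itemize}
\item[(a)] $f$ is invariant under a finite-index subgroup of $\SL_2(\Z)$;
\item[(b)] $|f|$ is invariant under a congruence subgroup;
\item[(c)] $N$ is prime and $f$ is invariant under the commutator
subgroup of $\Gamma_0(N)$.
\end{itemize}

The companion problem, in which an Euler product is assumed, goes back to
Conrey and Farmer \cite{CF}; see also \cite{CFOS,BCOZ,Zhang}. For Euler
products of newform shape with trivial character, Booker, Lee and
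Zubrilina \cite{BLZ} recently showed that there are finitely many
solutions of given level, weight and growth exponent, and obtained
modularity for all $N\le36$ other than $29$ and $31$. Li and Zhang
\cite{LZ} removed all ramified twists from the converse theorem over
number fields with infinitely many units. We know of no weakening of
(a)--(c).

Let $V$ be the span of the translates $f|\gamma$ for
$\gamma\in\Gamma_0(N)$, which we regard as the monodromy representation of
$f$. Each of (a)--(c) makes the action on $V$ virtually abelian. We show
that any failure of faithfulness, even for the group algebra, is enough.
Under the hypotheses of Conjecture~\ref{conj}, and for all $N$, $k$ and
$\xi$, we prove the following in Section~\ref{sec:results}.
\begin{enumerate}
\item Theorem~\ref{thm:finite} gives modularity when $\dim V<\infty$.
This covers components of vector-valued modular forms for arbitrary
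finite-dimensional representations.
\item Theorem~\ref{thm:main}, the main result, gives modularity when
there are $r\ge1$ matrices $\gamma_1,\dots,\gamma_r\in\Gamma_0(N)$,
distinct up to sign, and $\lambda_1,\dots,\lambda_r\in\C^\times$ such that
\begin{equation}\label{eq:relation}
\sum_{i=1}^r\lambda_if|\gamma\gamma_i=0
\quad\text{for every }\gamma\in\Gamma_0(N).
\end{equation}
\item Theorem~\ref{thm:normal} gives modularity when the translates of
$f$ by a non-central normal subgroup of some finite-index subgroup of
$\SL_2(\Z)$ span a space of finite dimension.
\item Corollary~\ref{cor} specializes this to invariance of $f$ or $|f|$.
It contains (a), removes the congruence condition from (b), and extends
(c) to all levels and all terms of the derived series.
\end{enumerate}
In (3) and (4) the quotient by the normal subgroup is unrestricted. For
example, one may take the normal closure of any single matrix other than
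$\pm I$.

We do not prove Conjecture~\ref{conj} in full. The two relations known for
$f$, namely the periodicity of $f$ and of $g$, are not known for its
translates, so they do not supply \eqref{eq:relation}. What
Theorem~\ref{thm:main} shows is that the monodromy of a counterexample
would satisfy no linear relation beyond those that follow from
$-I=(-1)^k$.

The proof of (1) develops the use of Fourier coefficients and roots of
unity in \cite[Theorem~2.2]{BBB}. The main work is the reduction of (2) to
(1), which is carried out in Section~\ref{sec:reps} and needs no Fourier
expansions. We show that, modulo nilpotent ideals, the monodromy extends
projectively to a congruence subgroup of $\SL_2(\Z[1/q])$, and that such a
group has no large unfaithful representations. The extension across an
amalgam is modelled on Serre's argument for Hecke operators on
noncongruence groups \cite{Thompson}, as developed in \cite{Berger,CDT}.
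A related rigidity theorem for normal subgroups is due to Fisher, Mj and
van Limbeek \cite{FMvL}. To handle arbitrary relations we prove an
analogue, for ideals of the group algebra, of the strong approximation
theorem of \cite{MVW} (Lemma~\ref{lem:strong}).

\section{Main results}\label{sec:results}
For $\gamma=\sm a&b\\c&d\esm\in\GL_2^+(\R)$ and a function $h$ on the upper
half-plane, put
$$
(h|\gamma)(z)=(\det\gamma)^{k/2}(cz+d)^{-k}h(\gamma z),
$$
and extend this linearly to the group algebra. All modules below are right
modules, and ideals are two-sided unless we say otherwise. We write
$$
\Gamma=\Gamma_0(N),\qquad T^t=\sm1&t\\0&1\esm,\qquad W=\sm1&0\\N&1\esm,
\qquad V=f|\C[\Gamma],
$$
and $\xi(\gamma)=\xi(d)$ for $\gamma\in\Gamma$. As in \cite{BBB},
$\gamma_{q,a}$ stands for an element of $\Gamma$ with top row $(q,-a)$.
We call $x=\sum_{i=1}^r\lambda_i\gamma_i\in\C[\Gamma]$ \emph{reduced} if
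$r\ge1$, every $\lambda_i$ is nonzero, and $\gamma_i\ne\pm\gamma_j$ for
$i\ne j$.

By Lemma~\ref{lem:cq}, the hypotheses of Conjecture~\ref{conj} give
$f|T=f|W=f$ and
\begin{equation}\label{eq:cq}
\sum_{\substack{a\bmod q\\(a,q)=1}}
f\big|\bigl[\gamma_{q,a}-\xi(\gamma_{q,a})\bigr]T^{a/q}=0
\quad\text{for }(q,N)=1,
\end{equation}
with any choice of representatives. Our task is to show that
$f|\gamma=\xi(\gamma)f$ for $\gamma\in\Gamma$; polynomial growth then takes
care of the cusps \cite[Proposition~1.2.4]{DS}. The proofs use
\eqref{eq:fe} only for $q=1$ and for $q$ in any given set of primes of
density $1$.

\begin{theorem}\label{thm:finite}
Under the hypotheses of Conjecture~\ref{conj}, if $\dim V<\infty$ then
$f\in M_k(\Gamma_0(N),\xi)$.
\end{theorem}
\begin{proof}
Put $h_\gamma=f|[\gamma-\xi(\gamma)]$, and let $\Psi\subseteq V$ be the
span of the $h_\gamma$ for $\gamma\in\Gamma$. It is $\Gamma$-stable, since
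$h_\gamma|\gamma'=h_{\gamma\gamma'}-\xi(\gamma)h_{\gamma'}$. We must show
that $\Psi=0$.

Let $e(\mu_1),\dots,e(\mu_m)$, with $\mu_i\in\C$, be the distinct
eigenvalues of $T$ on $V$. Taking a logarithm of $T$, we can write each
$h\in V$ as a finite linear combination of the functions $z^je(\mu_iz)$
whose coefficients are holomorphic and $1$-periodic. The same is then true
of $h|T^t$ for real $t$. Such expressions are unique, because the
sequences $n\mapsto n^je(\mu_in)$ are linearly independent. Expanding the
periodic coefficients, we obtain
$$
h(z)=\sum_{\nu\in\bigcup_i(\mu_i+\Z)}P_{h,\nu}(z)e(\nu z)
$$
with uniquely determined polynomials $P_{h,\nu}$ of bounded degree.

Suppose that there is a $\nu\ne0$ with $P_{h,\nu}\ne0$ for some
$h\in\Psi$. Let $j$ be the largest degree of $P_{h,\nu}$ for $h\in\Psi$,
and for $h\in V$ let $\ell(h)$ be the coefficient of $z^j$ in $P_{h,\nu}$.
For $h\in\Psi$, the coefficient of $z^je(\nu z)$ in $h|T^t$ is
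$e(\nu t)\ell(h)$. Since $\Gamma$ is finitely generated and
$\dim V<\infty$, there is a finitely generated field $F\subseteq\C$ that
contains $e(\nu)$ and $\ell(h_\gamma)$ for all $\gamma\in\Gamma$.

Choose $\gamma$ with $\ell(h_\gamma)\ne0$. It is not upper triangular,
because $h_{\pm T^n}=0$. By Dirichlet's theorem, there are arbitrarily
large primes $q$ such that $T^n\gamma=\gamma_{q,a_0}$ for some
$n,a_0\in\Z$, and then $h_{\gamma_{q,a_0}}=h_\gamma$. From \eqref{eq:cq}
we get
$$
\sum_{\substack{a_0\le a<a_0+q\\q\nmid a}}
\ell(h_{\gamma_{q,a}})\,e\Bigl(\frac{\nu(a-a_0)}q\Bigr)=0.
$$
This is a nontrivial relation over $F$ with $q-1$ terms, which contradicts
Lemma~\ref{lem:field} when $q$ is large.

Thus $\Psi$ consists of polynomials. If $h\in\Psi$, then the polynomial
$h|W=(Nz+1)^{-k}h\bigl(\frac z{Nz+1}\bigr)$ tends to $0$ at infinity, since
$k\ge1$. Hence $h=0$.
\end{proof}

\begin{theorem}\label{thm:main}
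Under the hypotheses of Conjecture~\ref{conj}, we have
$f\in M_k(\Gamma_0(N),\xi)$ if and only if $V|x=0$ for some reduced
$x\in\C[\Gamma]$.
\end{theorem}
\begin{proof}
If $f$ is modular, take $x=T-1$. Conversely, suppose that $V|x=0$.

By \cite[Theorem~3.2]{BBB}, for a set of primes $q$ of density $1$, the
elements of $\Gamma$ with upper-left entry $q$ generate a group containing
$\Gamma_1(N)$. Choose such a prime $q\equiv1\pmod N$, large enough for
Theorem~\ref{thm:module} to apply to $x$. Each of these elements has the
form $W^m\gamma_{q,a}T^n$ with $1\le a<q$, and $\xi(\gamma_{q,a})=1$. Put
$$
\Phi=\sum_{a=1}^{q-1}f\big|[\gamma_{q,a}-1]\,\C[\Gamma]\subseteq V.
$$
The image of $f$ generates $V/\Phi$ and is fixed by $T$, $W$ and the
$\gamma_{q,a}$, hence by $\Gamma_1(N)$. So $\dim V/\Phi<\infty$.

By \eqref{eq:cq} and the equality $\Phi|T=\Phi$, we have
$$
f\big|[\gamma_{q,a}-1]
=-\sum_{\substack{1\le b<q\\b\ne a}}f\big|[\gamma_{q,b}-1]T^{(b-a)/q}
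\in\sum_{j=1}^{q-1}\Phi|T^{j/q}.
$$
Therefore $\Phi$ satisfies the hypotheses of Theorem~\ref{thm:module},
with $E$ the space of holomorphic functions on the upper half-plane. It
follows that $\Phi$ is a finitely generated module over a
finite-dimensional algebra. Thus $\dim V<\infty$, and
Theorem~\ref{thm:finite} completes the proof.
\end{proof}

\begin{theorem}\label{thm:normal}
Let $H$ have finite index in $\SL_2(\Z)$, and let $K\not\subseteq\{\pm I\}$
be a normal subgroup of $H$. Under the hypotheses of
Conjecture~\ref{conj}, if the functions $f|\kappa$ for $\kappa\in K$ span a
space of finite dimension, then $f\in M_k(\Gamma_0(N),\xi)$.
\end{theorem}
\begin{proof}
A finite normal subgroup of $H$ commutes with a subgroup of finite index
and so is central. Hence $K$ is infinite. Let
$H_0\subseteq H\cap\Gamma(4N)$ be a normal subgroup of finite index in
$\SL_2(\Z)$. It is a nonabelian free group, and $K\cap H_0$ has finitely
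many conjugates in $\SL_2(\Z)$, each a nontrivial normal subgroup of $H_0$.
Nontrivial normal subgroups of $H_0$ are nonabelian. Any two of them meet
nontrivially, since otherwise they would commute, whereas nontrivial
elements of a free group have cyclic centralizers. So the intersection
$K_0$ of the conjugates of $K\cap H_0$ is a nonabelian free group, normal
in $\Gamma$.

Let $d$ be the dimension of $V_0=f|\C[K_0]$, put $m=d^2+1$, and choose
$\kappa_1,\dots,\kappa_m\in K_0$ that freely generate a free group. Then
$$
x=\sum_{\sigma\in S_m}\sgn(\sigma)\,\kappa_{\sigma(1)}\cdots\kappa_{\sigma(m)}
$$
is reduced. For every $\gamma\in\Gamma$, the space $V_0|\gamma$ is
$K_0$-stable of dimension $d$. An alternating $m$-linear map on the
$d^2$-dimensional space $\End(V_0|\gamma)$ vanishes, so $x$ annihilates
$V_0|\gamma$. Hence $V|x=0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor}
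Conjecture~\ref{conj} holds for every $f$ such that
$\bigl|(f|\kappa)(z)\bigr|=|f(z)|$ for all $\kappa$ in a group $K$ as in
Theorem~\ref{thm:normal}. In particular, it holds if $f$ is invariant
under a term of the derived series of a finite-index subgroup of
$\SL_2(\Z)$.
\end{corollary}
\begin{proof}
We may assume that $f\ne0$. Then $(f|\kappa)/f$ is meromorphic of modulus
$1$, hence constant, so the $f|\kappa$ span a line. For the last
assertion, note that a finite-index subgroup of $\SL_2(\Z)$ is not
solvable.
\end{proof}

The positivity of $k$ entered only at the end of the proof of
Theorem~\ref{thm:finite}, but it cannot be dispensed with. Let $h$ be the
newform of weight $2$ and level $37$ whose central $L$-value vanishes, and
put $F(z)=\int_{i\infty}^zh(w)\,dw$, so that $F(0)=0$. The map
$\gamma\mapsto F(\gamma z)-F(z)$ is a nonzero homomorphism
$\Gamma_0(37)\to\C$ that vanishes at $T$ and $W$. Its value at
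$\gamma_{q,a}$ is $F(0)-F(a/q)$, and the sum of these values over reduced
residues $a$ is a multiple of $F(0)$, because $h$ is a Hecke eigenform.
Thus $F$ satisfies \eqref{eq:cq} in weight $0$ and is invariant under the
commutator subgroup, without being modular. In particular,
Conjecture~\ref{conj} does not follow from \eqref{eq:cq} and $f|T=f|W=f$ by
linear manipulations in the group algebra alone.

\section{Unfaithful representations}\label{sec:reps}
This section is purely algebraic. Throughout, $q$ is a prime not dividing
$N$. By a \emph{projective representation} of a group $G$ in a
$\C$-algebra $B$ we mean a map $\rho:G\to B^\times$ such that
$\rho(gh)\in\C^\times\rho(g)\rho(h)$ for all $g,h\in G$.

The first theorem is a linear version of the fact that non-central normal
subgroups of $\SL_2(\Z[1/q])$ have finite index. The use of units congruent
to $1$ modulo a lower-left entry is familiar from that setting
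\cite{SerreCSP}.

\begin{theorem}\label{thm:projective}
Let $G\subseteq\SL_2(\Z[1/q])$ be a group containing the principal
congruence subgroup of level $N$, and let $\rho$ be a projective
representation of $G$ in $B$. Suppose that
$\sum_{i=1}^r\lambda_i\rho(g_i)=0$, where $r\ge1$, $\lambda_i\in\C^\times$
and $g_i\ne\pm g_j$ for $i\ne j$. Then the span of $\rho(G)$ has finite
dimension.
\end{theorem}
\begin{proof}
Put $U=\{T^s:s\in N\Z[1/q]\}\subseteq G$. We first show that the span of
$\rho(U)$ has finite dimension.

For any $h,h'\in G$, the matrices $hg_ih'$ satisfy a relation of the same
kind. The orbit $G\infty$ is infinite, and a non-scalar matrix has at most
two fixed points on the projective line. We may therefore choose $h'$ so
that the points $g_ih'\infty$ are distinct, and then $h$ so that the points
$g_i^{-1}h^{-1}\infty$ are distinct and different from $h'\infty$. After
this replacement, $g_i=\sm a_i&b_i\\c_i&d_i\esm$ has $c_i\ne0$, the numbers
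$\alpha_i=a_i/c_i$ are distinct, and so are the numbers $\beta_i=d_i/c_i$.

Let $t>1$ be a power of $q$ with $t\equiv1\pmod N$ and
$(t-1)/c_i\in N\Z[1/q]$ for all $i$, and put
$D=\sm t&0\\0&t^{-1}\esm\in G$. For every $j\in\Z$,
\begin{equation}\label{eq:torus}
D^jg_iD^j=\begin{pmatrix}t^{2j}a_i&b_i\\c_i&t^{-2j}d_i\end{pmatrix}
=T^{(t^{2j}-1)\alpha_i}\,g_i\,T^{(t^{-2j}-1)\beta_i},
\end{equation}
and both translations lie in $U$.

For a bijection $\sigma:\{0,\dots,r-1\}\to\{1,\dots,r\}$, set
$$
\mu_\sigma=\sum_{j=0}^{r-1}t^{2j}\alpha_{\sigma(j)},\qquad
\nu_\sigma=\sum_{j=0}^{r-1}t^{-2j}\beta_{\sigma(j)}.
$$
By the rearrangement inequality, the maximum and the minimum of
$\mu_\sigma$ are each attained at just one $\sigma$, and likewise for
$\nu_\sigma$. Let $\Sigma\subseteq\R^\times$ be the finite set of quotients
$(\nu_\sigma-\nu_{\sigma'})/(\mu_\sigma-\mu_{\sigma'})$ with nonzero
numerator and denominator, and fix $m\in\N$ with
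$t^{-4m}\Sigma\cap\Sigma=\emptyset$. Next choose a positive
$w\in N\Z[1/q]$ such that the exponents of $T$ in \eqref{eq:torus} lie in
$w\Z$ for $0\le j<m+r$. Let $X$ and $Y$ be the commuting operators on $B$
of left and right multiplication by $\tau=\rho(T^w)$.

Multiplying the given relation by $\rho(D^j)$ on both sides, we find that
$$
\sum_{i=1}^r\lambda_{ij}\,X^{(t^{2j}-1)\alpha_i/w}\,
Y^{(t^{-2j}-1)\beta_i/w}\rho(g_i)=0
\qquad(0\le j<m+r)
$$
for certain $\lambda_{ij}\in\C^\times$. For $n\in\{0,m\}$, let
$P_n\in\C[X^{\pm1},Y^{\pm1}]$ be the determinant of the $r$ equations with
$n\le j<n+r$. By Cramer's rule, $P_n$ annihilates $\rho(g_1)$. The term of
$P_n$ indexed by $\sigma$ is a nonzero monomial with exponent vector
$$
\frac1w\Bigl(t^{2n}\mu_\sigma-\sum_i\alpha_i,\;
t^{-2n}\nu_\sigma-\sum_i\beta_i\Bigr).
$$
Each extreme value of either coordinate comes from a single term, which
cannot cancel. So $P_n\ne0$, its Newton polygon has no horizontal or
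vertical edge, and the slopes of its edges lie in $t^{-4n}\Sigma$. By
Lemma~\ref{lem:newton}, the ideal $(P_0,P_m)$ contains a nonzero polynomial
$R(X)$. Then $R(\tau)\rho(g_1)=0$, whence $R(\tau)=0$.

It follows that $\rho(T^{w\Z})$ has finite-dimensional span. As $w\Z$ and
$N\Z$ are commensurable, so does $\rho(T^{N\Z})$. For $j\ge0$, the span of
$\rho(T^{t^{-2j}N\Z})$ contains that of $\rho(T^{N\Z})$ and is conjugate to
it by $\rho(D^j)$, so the two are equal. Taking the union over $j$ proves
the claim about $\rho(U)$.

The hypotheses of the theorem are preserved by conjugation in
$\SL_2(\Z[1/q])$, so the claim also holds for every conjugate of $U$. By
\cite[Theorem~1.1]{MRS}, each $g\in\SL_2(\Z[1/q])$ is a product of $9$
elementary matrices. We have $T^s\in UT^j$ for some integer $0\le j<N$
whenever $s\in\Z[1/q]$, and similarly for the transposes. Moving these
coset representatives to the right, we obtain $g=u_1\cdots u_9g_0$, where
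each $u_i$ lies in one of a fixed finite list of conjugates of $U$, and
$g_0$ lies in a fixed finite set. If $g\in G$ then $g_0\in G$, and the
theorem follows.
\end{proof}

From now on we take
$$
G=\bigl\{\sm a&b\\c&d\esm\in\SL_2(\Z[1/q]):c\in N\Z[1/q]\bigr\},
$$
and call a subgroup of $G$ \emph{open} if it contains
$\Gamma\cap\Gamma(q^n)$ for some $n$. Conjugates and finite intersections
of open subgroups are open.

\begin{theorem}\label{thm:module}
Let $x\in\C[\Gamma]$ be reduced, and let $q$ be sufficiently large in terms
of $N$ and $x$. Let $E$ be a $\C[G]$-module, and let $\Phi\subseteq E$ be a
$\Gamma$-stable subspace such that $\Phi|x=0$ and
\begin{equation}\label{eq:inclusion}
\Phi\subseteq\sum_{\gamma\in\Gamma}\sum_{j=1}^{q-1}\Phi|T^{j/q}\gamma.
\end{equation}
Then the algebra $A=\C[\Gamma]/\Ann(\Phi)$ has finite dimension.
\end{theorem}
\begin{proof}
We take $q$ large enough for Lemma~\ref{lem:strong}. Then
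\begin{equation}\label{eq:onto}
\C[\Delta]\to A\text{ is surjective for every open subgroup }
\Delta\subseteq\Gamma.
\end{equation}

The group $G$ is dense in $\SL_2(\Q_q)$, and acts on the right on its
Bruhat--Tits tree. The stabilizer of the standard vertex $o$ is $\Gamma$,
which is transitive on every sphere about $o$, and $oG$ is the set of
vertices at even distance from $o$. Let $\Gamma'$ be the stabilizer of a
neighbour of $o$, and put $J=\Gamma\cap\Gamma'$. By
\cite[Chapter~II, \S1.4]{Trees},
\begin{equation}\label{eq:amalgam}
G=\Gamma*_J\Gamma'.
\end{equation}
For $v=og$, write $\Gamma_v=g^{-1}\Gamma g$ and $\Phi_v=\Phi|g$. Let
$\fn_v$ be the sum of all ideals of $\C[\Gamma_v]$ of which some power
annihilates $\Phi_v$, so that $\fn_v=g^{-1}\fn_og$. Each element of $\fn_v$
lies in a single such ideal. Since $oT^{j/q}$ is at distance $2$ from $o$,
\eqref{eq:inclusion} gives $\Phi\subseteq\sum_{d(o,v)=2}\Phi_v$.

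\medskip
\noindent\emph{Step 1: for any $v,v'\in oG$ we have
$\fn_v\cap\C[\Delta]=\fn_{v'}\cap\C[\Delta]$ for all sufficiently small
open $\Delta$.}

Let $d(o,v)=2$ and $\Delta=\Gamma\cap\Gamma(q^2)$. This group is normal in
$\Gamma$ and fixes the sphere of radius $2$ about $o$ pointwise. Take
$y\in\fn_v\cap\C[\Delta]$, and let $\mathfrak b$ be the ideal that it
generates in $\C[\Delta]$. Then $\mathfrak b^m$ annihilates $\Phi_v$ for
some $m$, and $(\gamma^{-1}\mathfrak b\gamma)^m$ annihilates
$\Phi_{v\gamma}$ for $\gamma\in\Gamma$. Choose
$\gamma_1,\dots,\gamma_s\in\Gamma$ so that the vertices $v\gamma_i$ exhaust
the sphere. The product $\prod_i(\gamma_i^{-1}\mathfrak b\gamma_i)^m$ is
contained in each of its factors, so it annihilates every
$\Phi_{v\gamma_i}$, and therefore $\Phi$.

By \eqref{eq:onto}, the image of $\mathfrak b$ in $A$ is an ideal of $A$.
It is thus invariant under conjugation, and equals the image of each
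$\gamma_i^{-1}\mathfrak b\gamma_i$. Hence it is nilpotent, and $y\in\fn_o$.
Translating by $G$, we obtain both inclusions for any two vertices of $oG$
at distance $2$. The general case follows by induction on the distance.

\medskip
\noindent\emph{Step 2: $G$ acts on the algebra $B=\C[\Gamma]/\fn_o$.}

We may assume that $B\ne0$, as otherwise $\Phi=0$. Write $\bar y$ for the
class of $y$ in $B$. Given $g\in G$, Step 1 shows that for small enough
open $\Delta\subseteq\Gamma\cap g\Gamma g^{-1}$ and $y\in\C[\Delta]$, we
have $y\in\fn_o$ if and only if $g^{-1}yg\in\fn_o$. Both $\C[\Delta]$ and
$\C[g^{-1}\Delta g]$ map onto $B$, by \eqref{eq:onto}. So there is a unique
automorphism $b\mapsto b^g$ of $B$ such that
\begin{equation}\label{eq:action}
\bar\delta^{\,g}=\overline{g^{-1}\delta g}
\end{equation}
for all $\delta$ in some open subgroup. By uniqueness, $(b^g)^h=b^{gh}$,
and $b^\gamma=\bar\gamma^{-1}b\bar\gamma$ for $\gamma\in\Gamma$.

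\medskip
\noindent\emph{Step 3: there is a finite group $Z$ of central units of $B$
such that $\gamma\mapsto\bar\gamma$ extends to a homomorphism
$G\to B^\times/Z$.}

Since $[\Gamma':J]<\infty$, there is an open subgroup $\Delta\subseteq J$,
normal in $\Gamma'$, such that \eqref{eq:action} holds for all
$g\in\Gamma'$ and $\delta\in\Delta$. Let $\widetilde\Gamma$ be the subgroup
of $\Gamma'\times B^\times$ generated by
$$
\mathcal X=\bigl\{(g^{-1}\gamma g,\bar\gamma^{\,g}):
\gamma\in J,\ g\in\Gamma'\bigr\}.
$$
Every $(h,u)\in\widetilde\Gamma$ satisfies
\begin{equation}\label{eq:inner}
b^h=u^{-1}bu\quad\text{for all }b\in B,
\end{equation}
because the generators do. It follows that conjugation by
$\widetilde\Gamma$ preserves both $\mathcal X$ and the subgroup
$\widetilde\Delta=\{(\delta,\bar\delta):\delta\in\Delta\}$.

The set $\mathcal X$ is a finite union of subgroups, one for each coset
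$Jg$, and each contains $\widetilde\Delta$ with finite index. So its image
in $\widetilde\Gamma/\widetilde\Delta$ is a finite, conjugation-invariant
set of elements of finite order. By Dicman's lemma \cite[14.5.7]{Robinson},
such a set generates a finite group. Thus
$\widetilde\Gamma/\widetilde\Delta$ is finite.

The projection $\widetilde\Gamma\to\Gamma'$ is onto, because $J$ is the
inverse image of a Borel subgroup under a surjection
$\Gamma'\to\SL_2(\Z/q\Z)$, so that its conjugates generate $\Gamma'$. Write
the kernel as $\{1\}\times Z$. Then $Z$ is central in $B$ by
\eqref{eq:inner}, and finite because the kernel meets $\widetilde\Delta$
trivially. We obtain a homomorphism $\Gamma'\to B^\times/Z$ that agrees
with $\gamma\mapsto\bar\gamma$ on $J$, and \eqref{eq:amalgam} gives the
extension.

\medskip
\noindent\emph{Step 4: conclusion.}

The characters $\chi$ of $Z$ split $B$ into a finite product of algebras
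$B_\chi$, in each of which $Z$ maps to scalars. By Step 3, the natural map
$\Gamma\to B_\chi^\times$ extends to a projective representation of $G$.
Its image spans $B_\chi$, and $\bar x=0$, so $\dim B_\chi<\infty$ by
Theorem~\ref{thm:projective}. Therefore $\fn_o$ has finite codimension in
$\C[\Gamma]$. By Lemma~\ref{lem:codim} it is finitely generated, so some
power $\fn_o^m$ annihilates $\Phi$. By the same lemma, $\fn_o^m$ has finite
codimension.
\end{proof}

\section{Lemmas}
The first lemma is \cite[Lemma~4.1]{BBB}; we recall the short proof.

\begin{lemma}\label{lem:cq}
Under the hypotheses of Conjecture~\ref{conj}, we have $f|T=f|W=f$, and
\eqref{eq:cq} holds.
\end{lemma}
\begin{proof}
Put $H_M=\sm0&-1\\M&0\esm$. By Mellin inversion
\cite[Theorem~4.3.5]{Miyake}, \eqref{eq:fe} gives
$$
\sum_af|T^{a/q}=\xi(q)\sum_cg\big|T^{c/q}H_{Nq^2}^{-1},
$$
with $a$ and $c$ running over reduced residues modulo $q$. For $q=1$ this
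says that $g=f|H_N$, and so $g|T=g$ implies $f|W=f$. If
$Nac\equiv-1\pmod q$, then $H_NT^{c/q}H_{Nq^2}^{-1}$ is a positive multiple
of
$$
\begin{pmatrix}q&0\\-Nc&1/q\end{pmatrix}
=\begin{pmatrix}q&-a\\-Nc&(Nac+1)/q\end{pmatrix}T^{a/q}.
$$
As $\xi(\gamma_{q,a})=\overline{\xi(q)}$, this yields \eqref{eq:cq}. Each
summand depends only on $a$ modulo $q$, since $f|T=f|W=f$.
\end{proof}

\begin{lemma}\label{lem:field}
Let $F\subseteq\C$ be a finitely generated field, and let
$\nu\in\C\setminus\{0\}$ satisfy $e(\nu)\in F$. For all sufficiently large
primes $q$, any $q-1$ of the numbers $e(\nu j/q)$, $0\le j<q$, are linearly
independent over $F$.
\end{lemma}
\begin{proof}
Let $F_0$ be the algebraic closure of $\Q$ in $F$, which is a number field.

Suppose that $\nu\notin\Q$, so that $u=e(\nu)$ is not a root of unity.
Then $u$ is not a $q$th power in $F$ for large $q$. For algebraic $u$ this
follows from Northcott's theorem in $F_0$. For transcendental $u$ it holds
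because the algebraic closure of $\Q(u)$ in $F$ has finite degree over
$\Q(u)$. So $X^q-u$ is irreducible over $F$, and $e(\nu/q)$ has degree $q$.

Suppose that $\nu\in\Q$, and let $q$ divide neither its numerator nor its
denominator. Then $e(\nu/q)=w\zeta$, where $w$ is a power of $e(\nu)$ and
$\zeta$ is a primitive $q$th root of unity. If $q$ is unramified in $F_0$,
then $[F(\zeta):F]=[F_0(\zeta):F_0]=q-1$. Up to scaling, the only relation
over $F$ among $1,\zeta,\dots,\zeta^{q-1}$ is then the vanishing of their
sum, which involves all $q$ of them.
\end{proof}

\begin{lemma}\label{lem:characters}
Let $q\ge5$ be prime, $n\ge1$, and let $g\in\SL_2(\Z/q^n\Z)$ satisfy
$g\not\equiv\pm I\pmod q$. Every nontrivial irreducible character $\chi$ of
$\SL_2(\Z/q^n\Z)$ satisfies
$$
\chi(1)\ge\tfrac12(q-1)\quad\text{and}\quad|\chi(g)|\le4q^{-1/2}\chi(1).
$$
If $\psi$ is a character of degree greater than $1$ that contains the
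trivial character exactly once, then $|\psi(g)|\le5q^{-1/2}\psi(1)$.
\end{lemma}
\begin{proof}
Reducing $n$, we may assume that $\chi$ does not factor through
$\SL_2(\Z/q^{n-1}\Z)$. The kernel of reduction to that group is the normal
closure of $T^{q^{n-1}}$, so $T$ has an eigenvalue of exact order $q^n$ in
the representation. Since $T$ is conjugate to $T^{u^2}$ for every unit $u$,
we get $\chi(1)\ge\frac12q^{n-1}(q-1)$.

As $g$ is not scalar modulo $q$, its centralizer consists of the matrices
$aI+bg$ with $a^2+ab\tr g+b^2=1$. This curve is smooth modulo $q$ with at
most $2q$ points, so it has at most $2q^n$ points modulo $q^n$. Column
orthogonality gives $|\chi(g)|^2\le2q^n$, and therefore
$$
\frac{|\chi(g)|}{\chi(1)}\le\frac{2\sqrt2\,q^{1-n/2}}{q-1}\le4q^{-1/2}.
$$
Finally, $\psi(1)\ge\frac12(q+1)\ge\sqrt q$, so
$|\psi(g)|\le1+4q^{-1/2}\psi(1)\le5q^{-1/2}\psi(1)$.
\end{proof}

\begin{lemma}\label{lem:clifford}
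Let $x\in\C[\Gamma]$ be reduced, let the prime $q$ be sufficiently large in
terms of $N$ and $x$, and put $\Delta=\Gamma\cap\Gamma(q^n)$ with $n\ge1$.
Let $Y$ be a $\C[\Gamma]$-module with $Y|x=0$ that is a finite direct sum
of simple $\C[\Delta]$-modules. Then every $\Delta$-stable subspace of $Y$
is $\Gamma$-stable.
\end{lemma}
\begin{proof}
Write $x=\sum_{i=1}^r\lambda_i\gamma_i$ and $\eps=5q^{-1/2}$. We require
that $q\nmid N$, that $r\sqrt\eps<1$, and that
$\gamma_i\not\equiv\pm\gamma_j\pmod q$ for $i\ne j$. In particular,
$\Gamma/\Delta\cong\SL_2(\Z/q^n\Z)$.

The group $\Gamma/\Delta$ permutes the $\Delta$-isotypic components of $Y$.
Suppose that some orbit has more than one element. By
Lemma~\ref{lem:characters}, applied to the permutation character, each
$\gamma_1\gamma_i^{-1}$ with $i>1$ fixes a proportion at most $\eps$ of the
orbit. So there is a component $Y_0\ne0$ with
$Y_0|\gamma_1\ne Y_0|\gamma_i$ for all $i>1$. For $y\in Y_0$, the
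projection of $y|x$ to $Y_0|\gamma_1$ is then $\lambda_1y|\gamma_1$,
contrary to $Y|x=0$.

Hence every isotypic component is $\Gamma$-stable. We may thus assume that
$Y=S\otimes U$, where $S$ is a simple $\C[\Delta]$-module and $U$ is a
finite-dimensional space on which $\Delta$ acts trivially. Since $S$ has
countable dimension, Schur's lemma gives $\End_\Delta(S)=\C$. So
$\End_\Delta(Y)=\End(U)$, and the $\Delta$-stable subspaces of $Y$ have the
form $S\otimes U'$.

Conjugation by $\gamma\in\Gamma$ induces an automorphism of $\End(U)$,
necessarily inner. It follows that $\gamma$ acts on $Y$ as
$s_\gamma\otimes u_\gamma$ with $s_\gamma$ and $u_\gamma$ invertible, and
that $\gamma\mapsto u_\gamma$ defines a homomorphism
$\Gamma/\Delta\to\PGL(U)$. Its image is finite, so after rescaling we may
take the $u_\gamma$ to be unitary for some inner product. Then $U$ is a
direct sum of irreducible invariant subspaces.

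Suppose that one of these, $U_0$, has dimension $d>1$, and let $u_i$ be the
restriction of $u_{\gamma_i}$ to $U_0$. The representation of
$\Gamma/\Delta$ on $\End(U_0)$ contains the trivial one exactly once, and
its character at $\gamma_i\gamma_j^{-1}$ is $|\tr(u_iu_j^{-1})|^2$. By
Lemma~\ref{lem:characters},
$$
|\tr(u_iu_j^{-1})|\le d\sqrt\eps\qquad(i\ne j).
$$
The Gram matrix of $u_1,\dots,u_r$ is therefore strictly diagonally
dominant, and these operators are linearly independent. But then $x$ acts
on $S\otimes U_0$ as $\sum_i\lambda_is_{\gamma_i}\otimes u_i\ne0$, a
contradiction.

So the $u_\gamma$ are simultaneously diagonalizable. As $\Gamma/\Delta$ has
no nontrivial character of degree $1$, they are all scalars, and the lemma
follows.
\end{proof}

\begin{lemma}\label{lem:strong}
Let $\fa$ be the ideal of $\C[\Gamma]$ generated by a reduced element $x$.
For every sufficiently large prime $q$ and every $n\ge1$,
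$$
\C[\Gamma]=\C[\Gamma\cap\Gamma(q^n)]+\fa.
$$
\end{lemma}
\begin{proof}
Take $q$ and $\Delta$ as in Lemma~\ref{lem:clifford}. If the finitely
generated $\C[\Delta]$-module $\C[\Gamma]/(\C[\Delta]+\fa)$ is nonzero,
then it has a simple quotient $S$. So there is a nonzero
$\phi\in\Hom_\Delta(\C[\Gamma],S)$ with $\phi(1)=0$ and $\phi(\fa)=0$.

Let $\Gamma$ act on $\Hom_\Delta(\C[\Gamma],S)$ by
$(\psi|\gamma)(y)=\psi(\gamma y)$. Since $\Delta$ is normal, the maps
supported on a given coset of $\Delta$ form a simple $\C[\Delta]$-module,
and the whole space is the direct sum of these. Hence
Lemma~\ref{lem:clifford} applies to the submodule
$Y=\{\psi:\psi(\fa)=0\}$, which is annihilated by $x$. The subspace
$\{\psi\in Y:\psi(1)=0\}$ is $\Delta$-stable, thus $\Gamma$-stable, and it
contains $\phi$. Therefore $\phi(\gamma)=(\phi|\gamma)(1)=0$ for every
$\gamma\in\Gamma$, a contradiction.
\end{proof}

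\begin{lemma}\label{lem:newton}
Let $P,Q\in\C[X^{\pm1},Y^{\pm1}]$ be nonzero, and suppose that no edge of
the Newton polygon of $P$ is parallel to an edge of that of $Q$. (A segment
counts as an edge of itself, and a point has no edges.) Then the ideal
$(P,Q)$ contains a nonzero element of $\C[X]$.
\end{lemma}
\begin{proof}
The Newton polygon of a product is the Minkowski sum of those of its
factors. A common factor of $P$ and $Q$ other than a monomial would
therefore produce parallel edges. So $P$ and $Q$ are coprime, and by
Gauss's lemma they remain coprime in the principal ideal domain
$\C(X)[Y^{\pm1}]$. Now clear denominators in B\'ezout's identity.
\end{proof}

\begin{lemma}\label{lem:codim}
Let $\fn$ be an ideal of finite codimension in a finitely generated
$\C$-algebra $R$. Then $\fn$ is finitely generated as a right ideal, and
each power $\fn^m$ has finite codimension.
\end{lemma}
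\begin{proof}
We may assume that $\fn\ne R$. Write $R=C\oplus\fn$ with $1\in C$, and let
$\pi$ be the projection to $C$. Let $y_1,\dots,y_s\in\fn$ be the elements
$cg-\pi(cg)$, where $c$ runs over a basis of $C$ and $g$ over a finite set
of generators of $R$. The space $C+\sum_iy_iR$ contains $1$ and is stable
under right multiplication by the generators, so it equals $R$. Hence
$\fn=\sum_iy_iR$. By induction, $\fn^m$ is generated as a right ideal by
the products $y_{i_1}\cdots y_{i_m}$. So each $\fn^m/\fn^{m+1}$ is a
finitely generated $R/\fn$-module, and has finite dimension.
\end{proof}

\end{document}
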